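\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sK}{\mathcal K}
\newcommand{\sH}{\mathcal H}
\newcommand{\sD}{\mathcal D}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Existence of invariant hypercomplex structures with a prescribed curve}
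\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bielawski attached a $PU(k)$-invariant hypercomplex manifold, possibly empty, to a real $k$-sheeted cover of $\PP^1$ of genus $(k-1)^2$. We prove that it is nonempty for every integral cover with balanced Tschirnhausen bundle, and for all simply branched covers outside a set of codimension two. The same holds for each $PU(p,q)$ with $p+q=k$. For every composite $k\geq6$ we find smooth covers for which all these manifolds are empty. We also extend the classification to non-free actions and non-reductive stabilisers.
\end{abstract}

\maketitle

Complex adjoint orbits carry the hyperk\"ahler metrics of Kronheimer \cite{Kr}, Biquard \cite{Biq} and Kovalev \cite{Kov}. On open subsets of regular orbits, D'Amorim Santa-Cruz \cite{SC} found a larger family of pseudo-hyperk\"ahler metrics, which for $U(k)$ is indexed by real spectral curves in $T\PP^1$. Bielawski and Foscolo \cite{BF} proved that every real spectral curve gives a nonempty manifold.

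Bielawski \cite[Theorem A]{Bi} then treated the hypercomplex case. He considered free triholomorphic actions of $PU(k)$ whose complexification is locally transitive for every complex structure, the stabilisers being regular centralisers and generically Cartan subalgebras. From such an action he obtained a reduced real curve $C$ of genus $g=(k-1)^2$ with a map $\pi:C\to\PP^1$ of degree $k$. From such a curve he built a hypercomplex manifold $M(C,\pi)$. It is a principal $PU(k)$-bundle over the set of real points $B\in\Jac^{g-1}(C)$ satisfying three conditions:
\begin{itemize}
\item[(1)] $B$ is not on the theta divisor $\Theta$;
\item[(2)] $B$ is not on the locus $\Delta$ where the multiplication map
$$H^0(B(1))\otimes H^0(K_C\otimes B^{-1}(1))\to H^0(K_C(2))$$
fails to be bijective;
\item[(3)] the natural hermitian form on $H^0(B(1))$ is definite.
\end{itemize}
The theorem does not say that these conditions can be met. It is observed in \cite[\S2.1]{Bi} that they can be met near the locus of spectral curves, which has codimension $(k-2)^2$ in the Hurwitz scheme. This leaves open whether the general curve comes from a hypercomplex manifold, and whether every curve does. We show that the first answer is yes and the second is no.

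Fix $k\geq2$, and write $\tau(\zeta)=-1/\bar\zeta$. A \emph{real cover} will mean a projective Gorenstein curve $C$ of arithmetic genus $(k-1)^2$ with $h^0(\sO_C)=1$, together with a finite flat map $\pi:C\to\PP^1$ of degree $k$ and an antiholomorphic involution $\sigma$ covering $\tau$. The curve need not be reduced. For $p+q=k$, asking for signature $(p,q)$ in (3) gives a $PU(p,q)$-invariant hypercomplex manifold $M_{p,q}(C)$; see Definition \ref{defM}. In particular $M_{k,0}(C)=M(C,\pi)$. Let $\sH$ be the Hurwitz scheme of simply branched covers of a fixed $\PP^1$ with degree $k$ and genus $(k-1)^2$.

\begin{mtheorem}\label{A}
Let $p+q=k$.
\begin{itemize}
\item[(a)] If $C$ is an integral real cover with $h^0(\sO_C(k-1))=k$, then $M_{p,q}(C)$ is nonempty. For $k\leq3$ it is nonempty for every integral real cover.
\item[(b)] For $k\geq3$ there is a closed algebraic subset $Y\subset\sH$ of codimension at least two such that $M_{p,q}(C)$ is nonempty for every real cover in $\sH\setminus Y$.
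\end{itemize}
\end{mtheorem}

Thus, in every component of the $(2k^2-2k)$-dimensional real locus of $\sH$, all covers outside a set of real codimension at least two are realised, with the compact symmetry group as well as with each indefinite one. Some restriction on the curve is necessary.

\begin{mtheorem}\label{B}
Let $C$ be a smooth real cover with $M_{p,q}(C)\neq\emptyset$ for some $(p,q)$. If $\pi$ factors through a smooth curve $C'$ of degree $k'$ over $\PP^1$, then $g(C')\geq(k'-1)^2$. For every composite $k\geq6$ there are smooth real covers violating this inequality. For these, $\Theta\cup\Delta$ is the whole Jacobian.
\end{mtheorem}

The covers in Theorem \ref{B} are not simply branched. We do not know whether $Y$ can be taken to be empty, or whether the inequalities in Theorem \ref{B} are sufficient.

Finally, the classification holds under weaker hypotheses. We write $I_\zeta$, $\zeta\in\PP^1$, for the complex structures of a hypercomplex manifold.

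\begin{mtheorem}\label{C}
Let $PU(p,q)$ act triholomorphically on a connected hypercomplex manifold $M$. Suppose that
\begin{itemize}
\item[$(*)$] for all $m\in M$ and $\zeta\in\PP^1$, the infinitesimal action of $\gl(k,\C)$ on $(M,I_\zeta)$ is transitive at $m$, and the stabiliser $\fz_{m,\zeta}$ is abelian and satisfies $\fz_{m,\zeta}v=\C^k$ for some $v\in\C^k$.
\end{itemize}
Then there are a real cover $C$, unique up to isomorphism, an equivariant Galois covering $\widetilde M\to M$, and an equivariant triholomorphic local diffeomorphism $\widetilde M\to M_{p,q}(C)$. The curve $C$ is reduced exactly when $\fz_{m,\zeta}$ is a Cartan subalgebra for generic $\zeta$, and then the covering can be taken finite. Conversely, every $M_{p,q}(C)$ satisfies $(*)$.
\end{mtheorem}

All regular centralisers are allowed in $(*)$, and so are algebras such as $\C[x,y]/(x^2,y^2)$ which have no single generator. The conclusion is local, unlike that of \cite{Bi}, because $(*)$ passes to equivariant coverings of invariant open subsets.

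The construction of the curve from the stabilisers is Bielawski's, and the hermitian form goes back to Hitchin \cite{Hit}. The idea of deforming from a nilpotent limit is taken from \cite{BF}. A general cover has no map to $T\PP^1$ of the kind used there, so we need other limits, a different one for each of conditions (2) and (3). Definite sheaves on covers of $\PP^1$ with its usual real structure are studied in \cite{HK}; the antipodal structure has no real points and requires another method.

\section{Background material}

\subsection{Twistor spaces}\label{tw}
We use the twistor construction in the following form \cite{HKLR,PP}. Let $Z\to\PP^1$ be a holomorphic submersion with an antiholomorphic involution covering $\tau$. The invariant sections with normal bundle $\sO(1)^n$ form a hypercomplex manifold of real dimension $2n$, on which evaluation at $\zeta$ is a local biholomorphism from $I_\zeta$ to $Z_\zeta$. Also, at a point $m$ of any hypercomplex manifold of that dimension, the spaces $(T_mM,I_\zeta)$ form a quotient bundle $\sO(1)^n$ of $T_m^{\C}M\otimes\sO_{\PP^1}$.

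\subsection{Covers}\label{covers}
We write $\sO=\sO_{\PP^1}$ and $\sO_C(i)=\pi^*\sO(i)$, and put
$$\sA=\pi_*\sO_C=\sO\oplus\sE^\vee,\qquad N=K_C(2).$$
The \emph{Tschirnhausen bundle} $\sE$ has rank $k-1$ and degree $k(k-1)$. The condition $h^0(\sO_C(k-1))=k$ says that $\sE\simeq\sO(k)^{k-1}$. Such a cover is called \emph{balanced}.

By duality $\pi_*N=\sA^\vee$, and $\pi_*(N\otimes L^{-1})=(\pi_*L)^\vee$ for invertible $L$. Let $\gamma:\pi_*N\to\sO$ be evaluation at $1\in\sA$. Its kernel is $\sE$.

The map $\pi^*\sE\to N$ is onto (cf.\ \cite{CE}). Indeed, let $\mathfrak m$ be a maximal ideal of a fibre $A=\sA_\zeta$. The hyperplanes $\sE_\zeta$ and $\mathfrak mA^\vee$ of $A^\vee$ annihilate the lines $\C1$ and $\operatorname{Ann}\mathfrak m$ respectively, and these lines differ because $\mathfrak m\neq0$.

For functions on $\PP^1$ and on $C$ we put $f^*=\overline{f\circ\tau}$ and $a^*=\overline{a\circ\sigma}$. Note that $\zeta\zeta^*=-1$. The involution extends to $\sA^\vee$ and $\sE$, and its fixed elements are called \emph{real}. A line bundle of odd degree on $\PP^1$ admits no such involution. Hence, if the largest degree in the splitting of $\sE$ occurs only once, it is even.

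\subsection{Hermitian bundles and sheaves}\label{herm}
A \emph{hermitian bundle} is a vector bundle $E$ on $\PP^1$ with a perfect pairing $E(U)\times E(\tau U)\to\sO(U)$ which is $\sO$-linear in the first argument and satisfies $\la y,x\ra=\la x,y\ra^*$. If $E$ is trivial, this is a nondegenerate hermitian form on $H^0(E)$, and we speak of the signature of $E$.

A frame $(f_a)$ of $E$ over $\C$ has a \emph{Gram matrix} $\la f_a,f_b\ra$, holomorphic on $\C^*$. A section $x$ is regular at $\infty$ exactly when all $\la x,f_b\ra$ are. So the Gram matrix is a transition matrix, and it determines the hermitian bundle. Since trivial bundles are rigid, the property of being trivial with a given signature is open in analytic families of Gram matrices.

A \emph{hermitian sheaf} is an invertible sheaf $L$ on $C$ with a hermitian structure on $\pi_*L$ satisfying $\la ax,y\ra=\la x,a^*y\ra$ for $a\in\sA$. By duality, this structure identifies $L^\sigma=\overline{\sigma^*L}$ with $N\otimes L^{-1}$, and $\la x,y\ra=\gamma(xy^\sigma)$. For given $L$ it is unique up to a real factor. We use two operations on hermitian sheaves.

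\emph{Twisting.} For $\xi\in\sA(\C^*)$, let $L_\xi$ be obtained by regluing the restrictions of $L$ over $\C$ and over $\PP^1\setminus\{0\}$ by means of $e^\xi$. If $\xi$ is real, then $L_\xi$ is hermitian with Gram matrix $\la e^\xi f_a,f_b\ra$.

\emph{Flipping.} If $P$ is a smooth point of $C$, then $L(\sigma P-P)$ is hermitian for the same pairing of meromorphic sections. If $\pi(P)=0$, its sections over $\C$ are the sections of $L$ which vanish at $P$.

Let $J_b$ denote a diagonal matrix with entries $\pm1$, exactly $b$ of them negative, and put
$$\Lambda=\begin{pmatrix}0&-\zeta^{-1}\\ \zeta&0\end{pmatrix}.$$

\begin{lemma}\label{flip}
Let $V$ be a hermitian space with form $J_b$, and $V_1$ a subspace. Consider the subsheaf $\{x:x(0)\in V_1\}$ of $V\otimes\sO$ over $\C$. If $V_1$ is nondegenerate, this subsheaf has a constant Gram matrix, obtained by changing the sign of the form on $V_1^\perp$. If $V_1=v^\perp$ for a null vector $v\neq0$, it has Gram matrix $\Lambda\oplus J_{b-1}$.
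\end{lemma}
\begin{proof}
In the first case take a basis of $V_1$ together with $\zeta$ times a basis of $V_1^\perp$. In the second choose a null vector $v'$ with $\la v,v'\ra=1$, and take $v$, $\zeta v'$ and a basis of $\{v,v'\}^\perp$.
\end{proof}

\section{Hypercomplex structures from real covers}

\subsection{Representations}
A \emph{representation} of $\sA$ is a homomorphism of $\sO$-algebras $\rho:\sA\to\Mat_k\otimes\sO$ such that $\rho(\sA_\zeta)$ has a cyclic vector in $\C^k$ for every $\zeta$. Giving $\rho$ amounts to giving an invertible sheaf $L$ and, up to a scalar, a trivialisation of $\pi_*L$. The sheaves which occur are those with $L(-1)\in\Jac^{g-1}(C)\setminus\Theta$. Following \cite{SC}, we call $\rho$ \emph{strongly regular} if the algebras $\rho(\sA_\zeta)$ together span $\Mat_k$. Put $n=k^2-k$ and $Q_\rho=(\Mat_k\otimes\sO)/\rho(\sA)$.

\begin{lemma}[cf.\ {\cite[\S2]{Bi}}]\label{sr}
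The following are equivalent: $\rho$ is strongly regular; $Q_\rho\simeq\sO(1)^n$; $L(-1)\notin\Delta$.
\end{lemma}
\begin{proof}
The bundle $Q_\rho$ is globally generated, of rank $n$ and degree $n$. It is therefore $\sO(1)^n$ exactly when $H^0(Q_\rho^\vee)=0$, which is strong regularity. Moreover $H^0(Q_\rho^\vee)$ is the kernel of $\Mat_k^\vee\to H^0(\sA^\vee)$. By duality this map is the multiplication $H^0(L)\otimes H^0(N\otimes L^{-1})\to H^0(N)$, and both sides have dimension $k^2$.
\end{proof}

Let $\dagger$ be the adjoint for a fixed hermitian form of signature $(p,q)$ on $\C^k$.

\begin{definition}\label{defM}
$M_{p,q}(C)$ is the set of strongly regular representations which satisfy $\rho(a^*)(\zeta)=\rho(a)(\tau\zeta)^\dagger$ for all local sections $a$ of $\sA$.
\end{definition}

Thus $M_{p,q}(C)$ is nonempty exactly when some hermitian sheaf $L$ has trivial direct image of signature $(p,q)$ and satisfies $L(-1)\notin\Delta$.

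To describe the hypercomplex structure, let $Z_\zeta$ be the set of homomorphisms $\sA_\zeta\to\Mat_k$ with a cyclic vector, and let $Z=\bigcup_\zeta Z_\zeta$. Transporting multiplication by linear isomorphisms $\sA_\zeta\to\C^k$ maps the frame bundle of $\sA$ onto $Z$. This map has constant rank, and it has the local sections $\rho\mapsto\rho(\cdot)v$. Hence $Z$ is a complex manifold, submersive over $\PP^1$, with fibres $GL(k,\C)/\sA_\zeta^\times$.

The formula $\rho\mapsto\rho((\cdot)^*)^\dagger$ defines an antiholomorphic involution of $Z$. It preserves cyclicity because $\sA_\zeta$ is Gorenstein. Sections of $Z$ are representations, and the normal bundle of $\rho$ is $Q_\rho$. By \S\ref{tw} and Lemma \ref{sr}, $M_{p,q}(C)$ is hypercomplex. The action of $PU(p,q)$ by conjugation is triholomorphic and satisfies $(*)$, with stabilisers $\rho(\sA_\zeta)$.

\subsection{Strongly regular representations}
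The real structure plays no part in this subsection. The case of spectral curves in the next proposition is known from \cite{BF}.

\begin{proposition}\label{petri}
If $C$ is balanced, or is a spectral curve in $T\PP^1$, then $\sA$ has a strongly regular representation.
\end{proposition}
\begin{proof}
Suppose that the bundle $\sA$ carries a holomorphic family of commutative algebra structures $\sA_t$, with $\sA_t\simeq\sA$ for $t\neq0$, and that $\sA_0$ has a strongly regular representation. The corresponding invertible $\sA_0$-module has a transition function $u\in\sA_0(\C^*)$. For small $t$, the section $u$ remains invertible in $\sA_t$ over the annulus $\frac12\leq|\zeta|\leq2$. It therefore defines a holomorphic family of invertible $\sA_t$-modules. Triviality of the underlying bundle and the spanning condition are both open in $t$. So $\sA$ has a strongly regular representation, and it suffices to find such a family.

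Let $C$ be balanced. For $u,v\in\sE^\vee$ write $uv=\beta_0(u,v)+\beta_1(u,v)$ according to $\sA=\sO\oplus\sE^\vee$, and define the product in $\sA_t$ by $t^2\beta_0+t\beta_1$. Multiplying $\sE^\vee$ by $t$ identifies $\sA_t$ with $\sA$ for $t\neq0$. In $\sA_0$, the summand $\sE^\vee\simeq\sO(-k)^{k-1}$ is an ideal of square zero.

Put $V=H^0(\sO(k-1))$ and consider the evaluation sequence
$$0\to H\to V\otimes\sO\stackrel{e}{\to}\sO(k-1)\to0,\qquad H\simeq\sO(-1)^{k-1}.$$
The subbundle $\Hom(\sO(k-1),H)$ of $\End V\otimes\sO$ has square zero and is isomorphic to $\sO(-k)^{k-1}$. This gives a representation of $\sA_0$, any vector outside $H_\zeta$ being cyclic at $\zeta$.

Suppose that $X\in\End V$ is trace-orthogonal to its image at every $\zeta$. Then $\operatorname{tr}X=0$ and $e_\zeta(Xv)=0$ for all $v\in H_\zeta$. So every $e_\zeta\in V^\vee$ is an eigenvector of the transpose of $X$. The eigenvalue is continuous in $\zeta$, hence constant, and the $e_\zeta$ span $V^\vee$. Thus $X$ is scalar, so $X=0$. The representation is strongly regular.

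For a spectral curve $\eta^k+\sum a_i\eta^{k-i}=0$, replace $a_i$ by $t^ia_i$. At $t=0$ let $\eta$ act on $\operatorname{Sym}^{k-1}\C^2$ by the nilpotent element $\left(\begin{smallmatrix}\zeta&1\\-\zeta^2&-\zeta\end{smallmatrix}\right)$ of $\mathfrak{sl}_2$. It acts as a regular nilpotent matrix. As $\zeta$ varies, its $i$-th powers span the summand $\operatorname{Sym}^{2i}\C^2$ of $\Mat_k=\bigoplus_{i<k}\operatorname{Sym}^{2i}\C^2$.
\end{proof}

\subsection{Definite sheaves}
Put $j=\lfloor k/2\rfloor$. The main step towards Theorem \ref{A} is the following.

\begin{proposition}\label{def}
Let $C$ be a reduced real cover such that $\sE(-2j)$ is globally generated. Then there is a hermitian sheaf on $C$ whose direct image is trivial and positive definite.
\end{proposition}

We shall write down hermitian sheaves whose direct image contains $\sO(j)$, and then twist one of them in a direction dictated by an explicit definite model.

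Let $F_0,F_\infty$ be the fibres of $\pi$ over $0,\infty$, and identify $N(-2j)$ with $N(-jF_0-jF_\infty)$. Its space of sections is $H^0(\sE(-2j))$, and it has no base points by \S\ref{covers}. Real sections are Zariski dense in this space. By Bertini's theorem we can choose a real section $\omega$ whose zero divisor $\Gamma$ is reduced and lies in the smooth locus. We can also require that $\Gamma$ contain no fibre of $\pi$. Indeed, $\sE(-2j)$ is either trivial of rank one or globally generated of rank at least two, so its general section vanishes nowhere.

Since $\sigma$ has no fixed points, we can write $\Gamma=D+\sigma D$ with $D$ and $\sigma D$ effective and disjoint. Each such choice gives a hermitian sheaf
$$L_D=\sO_C(D+jF_\infty),\qquad\la x,y\ra=\gamma(\omega xy^*).$$
Replacing a point $P$ of $D$ by $\sigma P$ is a flip. Up to a real factor in the pairing, $L_D$ is unaffected by rotating the coordinate $\zeta$.

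Let $E=\pi_*L_D$, and let $f_1$ be the constant function $1$. As $D$ contains no fibre, $f_1$ spans a subbundle $S\simeq\sO(j)$ of $E$. It is isotropic, since $\gamma(\omega)=0$. Hence $W=S^\perp/S$ is a hermitian bundle of rank $k-2$. Because $\zeta^jf_1$ generates $S$ away from $0$, we have an exact sequence
\begin{equation}\label{quot}
0\to S^\perp(\C)\to E(\C)\xrightarrow{\ \la\,\cdot\,,f_1\ra\ }\zeta^j\sO(\C)\to0.
\end{equation}

\begin{lemma}\label{choice}
One can choose $D$, the coordinate $\zeta$ and the sign of the pairing so that $W$ has one of the Gram matrices
\begin{equation}\label{types}
J_b\quad(0\leq b\leq j-1),\qquad\Lambda\oplus J_b\quad(0\leq b\leq j-3),
\end{equation}
with $b\equiv j-1\pmod2$.
\end{lemma}
\begin{proof}
Choose $D$ to minimise $h^0(B)$, where $B=L_D(-1)$. We claim that all sections of $B$ vanish on $D$. Suppose that a section $s$ does not vanish at $P\in D$. Then $h^0(B(-P))=h^0(B)-1$. Moreover $s^\sigma$ is a section of $B^\sigma\simeq K_C\otimes B^{-1}$ which does not vanish at $\sigma P$. By Serre duality, $h^1(B(\sigma P-P))=h^1(B(-P))-1$. Riemann--Roch now gives $h^0(B(\sigma P-P))=h^0(B)-1$, contrary to minimality.

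Therefore $h^0(E(-1))=h^0(\sO_C(j-1))=j$, the last equality holding because all summands of $\sE$ have degree at least $2j$. The bundle $E$ contains $\sO(j)$, and its splitting type is symmetric about zero. Hence $E\simeq\sO(j)\oplus\sO^{k-2}\oplus\sO(-j)$, and $W$ is trivial. After changing the sign of the pairing if necessary, its Gram matrix is $J_b$ with $b\leq(k-2)/2$. So $b\leq j-1$.

If $b\equiv j-1$, we are done. Otherwise $b\leq j-2$, so that $k\geq4$ and $\deg D=k(k-1-j)>0$. Choose $P\in D$, rotate the coordinate so that $\pi(P)=0$, and flip at $P$. This replaces $E|_\C$ by a subsheaf of colength one, the quotient being supported at $0$. It changes neither $S$ nor the last term of \eqref{quot}. So it also replaces $W|_\C$ by a subsheaf of colength one. By Lemma \ref{flip}, the new Gram matrix is $J_{b+1}$, $J_{b-1}$ or $\Lambda\oplus J_{b-1}$, and each is of the required form.
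\end{proof}

\begin{lemma}\label{model}
For each matrix in Lemma \ref{choice}, the positive definite bundle $\sO^k$ has an isotropic subbundle $\ell\simeq\sO(-j)$ such that $\ell^\perp/\ell$ has that Gram matrix.
\end{lemma}
\begin{proof}
Put $c_{-1}=c_j=0$ and $c_r=2(-1)^r$ for $0\leq r\leq b$. For $b<r<j$ put $c_r=2(-1)^b$ if $r\equiv b\pmod 2$, and $c_r=(-1)^b$ otherwise. For the second type in \eqref{types}, change $c_{b+1}$ to $0$. Since $b\equiv j-1$, the numbers $(-1)^r(c_r-c_{r-1})$, $0\leq r\leq j$, are positive. Let $a_r$ be their positive square roots, so that $c_r=\sum_{m\leq r}(-1)^ma_m^2$.

Let $v_0,\dots,v_{k-1}$ be an orthonormal basis of $\C^k$, and define
$$z_r=(-1)^r\frac{c_r}{a_r}\,v_r+\sum_{m=r+1}^ja_m\zeta^{m-r}v_m\qquad(0\leq r<j).$$
Then $z_0=\sum_{m=0}^ja_m\zeta^mv_m$ spans a subbundle $\ell\simeq\sO(-j)$. Using $\zeta^*=-1/\zeta$ and $c_j=0$, we find
$$\la z_r,z_0\ra=\zeta^{-r}c_r+\zeta^{-r}(c_j-c_r)=0,\qquad
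\la z_r,z_r\ra=\frac{c_r^2}{a_r^2}-(-1)^rc_r=\frac{c_{r-1}c_r}{a_r^2}.$$
In particular $\ell$ is isotropic. Since $z_r-\zeta^{-r}z_0$ involves only $v_0,\dots,v_r$, we also have $\la z_r,z_{r'}\ra=0$ for $r<r'$.

For the first type, $z_0,\dots,z_{j-1},v_{j+1},\dots,v_{k-1}$ are in triangular form with nonzero constant leading coefficients. They are therefore a frame of $\ell^\perp$ over $\C$. The product $c_{r-1}c_r$ is negative for $1\leq r\leq b$ and positive for $b<r<j$. After normalisation the Gram matrix of $\ell^\perp/\ell$ is $J_b$.

For the second type put $r=b+1$. Then $c_r=0$ and $a_r=a_{r+1}=\sqrt2$. Replace $z_r$ by $y=(v_r+\zeta v_{r+1})/\sqrt2$, which restores the triangular form. The section $y$ is orthogonal to $z_0$, and hence to $z_m$ for $m<r$. It is also orthogonal to $z_m$ for $m>r+1$. Finally
$$\la y,y\ra=\la z_{r+1},z_{r+1}\ra=0,\qquad\la z_{r+1},y\ra=-\zeta^{-1}.$$
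So the pair $(z_{r+1},y)$ contributes $\Lambda$, and the remaining sections contribute $J_b$.
\end{proof}

For $0\leq D'\leq\Gamma$, let $\sK_{D'}$ be the kernel of
$$\pi_*\sO_C(D')\to\sO(-j[0]-j[\infty]),\qquad x\mapsto\gamma(\omega x).$$
This map is onto already for $D'=0$, since $\Gamma$ contains no fibre. We have $\sK_D=S^\perp(-j[\infty])$ and $\sK_\Gamma\simeq\sE(-2j)$.

\begin{lemma}\label{onto}
Every $x\in\sK_D(\C^*)$ can be written as $\xi+x_0+x_\infty$, where $\xi\in\sK_0(\C^*)$ is real, $x_0\in\sK_D(\C)$ and $x_\infty\in\sK_D(\PP^1\setminus\{0\})$.
\end{lemma}
\begin{proof}
As $D$ and $\sigma D$ are disjoint, the sequence
$$0\to\sO_C\to\sO_C(D)\oplus\sO_C(\sigma D)\to\sO_C(\Gamma)\to0$$
is exact. By the surjectivity just noted, so is
$$0\to\sK_0\to\sK_D\oplus\sK_{\sigma D}\to\sK_\Gamma\to0.$$
Since $H^1(\sE(-2j))=0$, the map $H^1(\sK_0)\to H^1(\sK_D)\oplus H^1(\sK_{\sigma D})$ is onto. Choose a \v Cech cocycle $\eta\in\sK_0(\C^*)$ mapping to the class of $(x,x^*)$. Both $\eta$ and $\eta^*$ are then cohomologous to $x$ in $\sK_D$, and we take $\xi=(\eta+\eta^*)/2$.
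\end{proof}

\begin{proof}[Proof of Proposition \ref{def}]
Choose $D$ as in Lemma \ref{choice}, and let $G_W$ be the resulting Gram matrix of $W$. Lift the corresponding frame of $W$ to sections $w_i\in S^\perp(\C)$. By \eqref{quot}, we can complete $f_1,w_i$ to a frame of $E|_\C$ by a section $f_k$ with $\la f_1,f_k\ra=\zeta^{-j}$.

In the definite bundle of Lemma \ref{model}, put $\hat f_k=z_0$, and choose sections $\hat w_i$ of $\ell^\perp$ over $\C$ with Gram matrix $G_W$. Complete them to a frame by $\hat f_1$ with $\la\hat f_1,\hat f_k\ra=\zeta^{-j}$. The frame $(\hat f_1,\hat w_i,\hat f_k)$ has Gram matrix
$$\hat G=\begin{pmatrix}\alpha&\beta&\zeta^{-j}\\ \beta^*&G_W&0\\(-\zeta)^j&0&0\end{pmatrix},$$
where $\alpha$ is a real function and $\beta=(\beta_i)$ is a row of functions on $\C^*$.

Since $G_W$ is invertible on $\C^*$, there is $x\in S^\perp(\C^*)=\sK_D(\C^*)$ with $\la x,w_i\ra=\beta_i$ for all $i$. Write $x=\xi_1+x_0+x_\infty$ as in Lemma \ref{onto}. The section $x_0$ is a combination of $f_1$ and the $w_l$ with entire coefficients, and $\zeta^jx_\infty$ is a regular section of $E$ away from $0$. Hence there are entire functions $\lambda_l,\mu_i$ with
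$$\la\xi_1f_1,w_i\ra=\beta_i-\sum_l\lambda_l(G_W)_{li}-\zeta^{-j}\mu_i^*.$$
Replace $\hat f_1$ by $\hat f_1-\sum\lambda_l\hat w_l$, and $\hat w_i$ by $\hat w_i-\mu_i\hat f_k$. This preserves the shape of $\hat G$, alters $\alpha$, and replaces $\beta_i$ by the right-hand side above. We may thus assume that
$$\la\xi_1f_1,w_i\ra=\beta_i,\qquad\la\xi_1f_1,f_1\ra=\gamma(\omega\xi_1)=0.$$
The map $a\mapsto\gamma(\omega a)$ from $\sA(\C^*)$ to $\sO(\C^*)$ is onto and commutes with $*$. So there is a real $\xi_2\in\sA(\C^*)$ with
$$\gamma(\omega\xi_2)=\alpha-\tfrac12\gamma(\omega\xi_1^2).$$

For real $t\neq0$, twist $L_D$ by $\xi=t\xi_1+t^2\xi_2$, and compute the Gram matrix $G_t$ in the frame $(t^{-1}f_1,w_i,tf_k)$. Its first row is
\begin{gather*}
t^{-2}\la e^\xi f_1,f_1\ra=\alpha+O(t),\qquad t^{-1}\la e^\xi f_1,w_i\ra=\beta_i+O(t),\\
\la e^\xi f_1,f_k\ra=\zeta^{-j}+O(t).
\end{gather*}
The middle block is $G_W+O(t)$, and the entries $t\la e^\xi w_i,f_k\ra$ and $t^2\la e^\xi f_k,f_k\ra$ are $O(t)$. Hence $G_t$ extends analytically to $t=0$, with $G_0=\hat G$. The matrix $\hat G$ defines a trivial positive definite bundle. So does $G_t$ for all small $t$.
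\end{proof}

\section{Proof of Theorem A}

\begin{lemma}\label{combine}
Let $C$ be an integral real cover. If $\sE(-2j)$ is globally generated and $\sA$ has a strongly regular representation, then $M_{p,q}(C)\neq\emptyset$ whenever $p+q=k$.
\end{lemma}
\begin{proof}
Take the definite sheaf of Proposition \ref{def}. Rotate the coordinate so that $F_0$ consists of $k$ distinct points, and flip at $q$ of them. By Lemma \ref{flip} we get a hermitian sheaf $L$ with trivial direct image of signature $(p,q)$.

Since $C$ is integral, $\Jac^{g-1}(C)\setminus\Theta$ is a connected complex manifold. By Lemma \ref{sr}, $\Delta$ is a proper analytic subset of it. Choose a real vector space $\Xi$ of real elements of $\sA(\C^*)$ such that $\Xi\otimes\C\to H^1(\sA)$ is bijective. The map $\xi\mapsto L_\xi(-1)$ from $\Xi\otimes\C$ to $\Jac^{g-1}(C)$ is a local biholomorphism. A nonzero holomorphic function cannot vanish on an open subset of $\Xi$. Hence $L_\xi(-1)\notin\Delta$ for some arbitrarily small $\xi\in\Xi$. Such an $L_\xi$ is hermitian, and its direct image is still trivial of signature $(p,q)$.
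\end{proof}

For a balanced cover, $\sE(-2j)=\sO(k-2j)^{k-1}$ is globally generated. Proposition \ref{petri} and Lemma \ref{combine} therefore prove the first assertion of (a).

Every real cover with $k=2$ is balanced. For $k=3$, the summands of $\sE$ have positive degrees with sum $6$, and the type $(1,5)$ is excluded by \S\ref{covers}. So an unbalanced cover has $\sA=\sO\oplus\sO(-2)\oplus\sO(-4)$. Let $\eta\in H^0(\sA(2))$ span the second summand. The component of $\eta^2$ in the third summand is a constant. It is nonzero, because a cubic field extension has no quadratic subextension. Thus $C$ is a spectral curve. As $\sE(-2)$ is globally generated, the same two results apply. This proves (a).

For (b) we use the following result of Deopurkar and Patel \cite[Theorem 2.10 and Proposition 2.13]{DP}. For $k\geq3$, the unbalanced covers form an irreducible divisor $\sD\subset\sH$, and on a dense Zariski open subset $\sD^\circ\subset\sD$ one has
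\begin{equation}\label{maroni}
\sE\simeq\sO(k-1)\oplus\sO(k)^{k-3}\oplus\sO(k+1).
\end{equation}

Let $Y'\subset\sH$ consist of the covers with no strongly regular representation. The relative Jacobian is smooth over $\sH$, and the complement of $\Theta\cup\Delta$ in it is Zariski open. So $Y'$ is Zariski closed. By Proposition \ref{petri}, $Y'$ lies in $\sD$ and contains no spectral curve. A general spectral curve is smooth and simply branched \cite[\S2.1]{DP}. It has $\sE\simeq\bigoplus_{i=1}^{k-1}\sO(2i)$, so it lies in $\sD$. Hence $Y'\neq\sD$, and
$$Y=Y'\cup(\sD\setminus\sD^\circ)$$
has codimension at least two.

A real cover outside $Y$ is either balanced or satisfies \eqref{maroni}. In the second case $k+1$ is even, by \S\ref{covers}. Then $2j=k-1$, and $\sE(-2j)$ is again globally generated. Lemma \ref{combine} applies in both cases. \qed

\section{Proof of Theorem B}

Write $\pi=\pi'\circ f$, where $f:C\to C'$ has degree $d=k/k'$, and put $g'=g(C')$. Suppose that $\sA$ has a strongly regular representation $\rho$, with associated sheaf $L$. The sheaf
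$$\mathcal B=\pi'_*\,\mathcal End_{C'}(f_*L)\subset\Mat_k\otimes\sO$$
contains $\rho(\sA)$. So $R=(\Mat_k\otimes\sO)/\mathcal B$ is a quotient of $Q_\rho\simeq\sO(1)^n$, and $H^1(R(-2))=0$. By Riemann--Roch on $C'$,
$$0\leq\chi(R(-2))=-k^2-d^2(1-g'-2k')=d^2\bigl(g'-(k'-1)^2\bigr).$$
This proves the inequality. If it fails, there is no strongly regular representation, and so $\Theta\cup\Delta=\Jac^{g-1}(C)$.

To construct examples, let $X$ be a compact connected Riemann surface with a free antiholomorphic involution $\sigma$. Let $e\geq2$ and $r\geq e-1$. Choose a closed disc $U\subset X$ disjoint from $\sigma U$, and transpositions $t_1,\dots,t_r$ generating the symmetric group $S_e$. Over $U$ take the $e$-sheeted cover with $2r$ branch points and monodromies $t_1,t_1,\dots,t_r,t_r$. It is connected, and it is trivial over $\partial U$. Take its mirror image over $\sigma U$ and the trivial cover elsewhere. The result is a connected cover $\widetilde X\to X$ to which $\sigma$ lifts as an involution, with
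$$g(\widetilde X)-1=e\,(g(X)-1)+2r.$$

A composite $k\geq6$ can be written as $dk'$ with $d\geq2$ and $k'\geq3$. Apply the construction to $\PP^1$ with $e=k'$ and $r=k'-1$. This gives $C'$ of genus $k'-1<(k'-1)^2$. Apply it again to $C'$ with $e=d$ and $r=d+k(k-3)/2$. The resulting curve $C$ has degree $k$ over $\PP^1$, and
$$g(C)-1=d(k'-2)+2d+k(k-3)=k(k-2).$$
So $C$ is a smooth real cover violating the inequality. \qed

\section{Proof of Theorem C}

The converse was shown after Definition \ref{defM}. Let $M$ satisfy $(*)$.

The unital algebra generated by $\fz_{m,\zeta}$ is commutative and has a cyclic vector, so it has dimension $k$. Since $\dim\fz_{m,\zeta}\geq k$, this algebra is $\fz_{m,\zeta}$ itself. In particular $M$ has complex dimension $n$. By \S\ref{tw}, the stabilisers at $m$ form a bundle of algebras $\sA_m$ in an exact sequence
\begin{equation}\label{stab}
0\to\sA_m\to\Mat_k\otimes\sO\to\sO(1)^n\to0.
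\end{equation}
Put $C_m=\operatorname{Spec}\sA_m$. We check that it is a real cover.

We have $\chi(\sA_m)=k-n$, so the arithmetic genus is $(k-1)^2$. Since $I_{\tau\zeta}=-I_\zeta$, we have $\fz_{m,\tau\zeta}=\fz_{m,\zeta}^\dagger$, and this defines $\sigma$. It also shows that both $\C^k$ and its dual are free of rank one over $\fz_{m,\zeta}$. Hence the fibres are Gorenstein, and so is $C_m$. The bundle $\sO(1)^n$ has no nonzero map to $\sO$, so the algebras $\fz_{m,\zeta}$ span $\Mat_k$. A global section of $\sA_m$ is a constant matrix commuting with all of them, and is therefore scalar. Thus $h^0(\sO_{C_m})=1$. By flatness, $C_m$ is reduced exactly when the general fibre $\fz_{m,\zeta}$ is reduced, that is, a Cartan subalgebra.

\begin{lemma}
A path from $m$ to $m'$ determines an isomorphism of real covers $C_m\simeq C_{m'}$, which depends only on the homotopy class of the path.
\end{lemma}
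\begin{proof}
Fix $\zeta$. Near $m$, the local action of $GL(k,\C)$ identifies $(M,I_\zeta)$ with an open subset of $GL(k,\C)/\fz_{m,\zeta}^\times$, and $\fz_{hm,\zeta}=h\fz_{m,\zeta}h^{-1}$. Since the stabiliser is abelian, the sections $hm\mapsto hah^{-1}$, for $a\in\fz_{m,\zeta}$, are well defined. They are the parallel sections of a flat connection on the bundle of algebras $\fz_{\cdot,\zeta}\to M$.

Parallel transport along a path $m(t)$ is given by the equation $\dot a=[\xi(t,\zeta),a]$, where $\xi(t,\zeta)\in\gl(k,\C)$ is any element inducing $\dot m(t)$ for the complex structure $I_\zeta$. By \eqref{stab}, $\xi$ can locally be chosen holomorphic in $\zeta$. So parallel transport is an isomorphism of holomorphic bundles of algebras $\sA_m\to\sA_{m'}$. We may take $\xi(t,\tau\zeta)=-\xi(t,\zeta)^\dagger$, which shows that it commutes with $\dagger$.
\end{proof}

Fix $m_0\in M$ and put $C=C_{m_0}$. Let $\widetilde M$ be the set of pairs $(m,\rho)$, where $\rho:\sA_{m_0}\to\sA_m$ is parallel transport along some path. It is a Galois covering of $M$, whose group consists of automorphisms of $C$ over $\PP^1$. If $C$ is reduced, such automorphisms act faithfully on a general fibre, so the group is finite.

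For a path $h(t)$ in $PU(p,q)$ starting at the identity, parallel transport along $h(t)m$ is conjugation by $h(t)$. As $PU(p,q)$ is connected, the formula $h(m,\rho)=(hm,h\rho h^{-1})$ lifts the action to $\widetilde M$.

By \eqref{stab} and Lemma \ref{sr}, $\Psi(m,\rho)=\rho$ is a continuous equivariant map $\widetilde M\to M_{p,q}(C)$. Its composition with evaluation at $\zeta$ is locally $hm\mapsto h\rho_\zeta h^{-1}$, which is a local biholomorphism from $(\widetilde M,I_\zeta)$ to $Z_\zeta$. Evaluation at $\zeta$ is also a local biholomorphism on $(M_{p,q}(C),I_\zeta)$. Hence $\Psi$ is a local biholomorphism for every $I_\zeta$.

Any equivariant triholomorphic local diffeomorphism preserves the bundles of stabilisers. On $M_{p,q}(C)$ these are isomorphic to $\sA$, which gives the uniqueness of $C$. \qed

\end{document}
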